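# The dimension of $G^s$-smooth spline spaces on quad meshes, for every order $s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blidia, Mourrain and Villamizar computed the dimension of the space of $G^1$ splines on a quad mesh with 4-split faces, in degrees at which the edges separate their end points. We extend their theorem to every order $s$ of geometric continuity, any number of knots, and arbitrary piecewise rational transition maps, with no compatibility conditions at the vertices. Our formula is a sum of local terms. It is a lower bound without any separability hypothesis, and it is exact above an explicit degree, where the space also has a local basis. We evaluate it in closed form for the standard families of transition maps.

## 1. Introduction

### Previous results

The main theorem of [BMV] concerns $G^1$ splines of bidegree $(k,k)$ that are $C^r$ on each 4-split face. The gluing data are $C^r$ splines satisfying compatibility conditions at the vertices. If $k$ is at least the separability of every edge, the dimension is
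$$(2k-r-3)^2F_2+\sum_\tau \tilde d_\tau+4F_2-9F_1+3F_0+F_+ .\tag{1}$$
Here $F_2,F_1,F_0,F_+$ count faces, edges, vertices and crossing vertices, and $\tilde d_\tau$ is the dimension of a space of syzygies. Polynomial patches were treated earlier in [MVV], and general B-spline patches later in [BMX]. Both papers concern $G^1$ and assume separability. The recent paper [GKKTV] constructs $C^1$ spaces with extra smoothness at the vertices.

For higher order, Mantzaflaris, Mourrain, Villamizar and Yuan [MMVY] express the spline space as the top homology of a chain complex. Their explicit dimension formulas are for $G^1$. On planar bilinear meshes, the dimension was found for $C^1$ by Bercovier and Matskewich [BM], and for $C^2$ in degrees 5 and 6 by Kapl and Vitrih [KV1]. For general $s$, Kapl and Vitrih [KV3] construct a subspace of the $C^s$ space on such meshes.

### What is new

* Theorem 1 gives the dimension of the full $G^s$ space for every $s$ and every topology, with an explicit degree bound. To our knowledge no such formula was known for any $s\ge2$.
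* Theorems 2 and 3 evaluate the local terms, in particular for the transition maps of [BMV]. For symmetric gluing the result is purely combinatorial (Corollary 4).
* Corollary 5 gives the dimension of the full $C^s$ space on planar bilinear meshes. For polynomial patches it holds for $k\ge3s+2$, the bound in Hong's theorem for triangulations [Ho].
* Proposition 6 shows that the degree bound of Theorem 2 cannot be lowered. It also corrects the explicit separability bound stated in [BMV].

The splitting into vertex, edge and face data and the notion of separability come from [MVV, BMV]. The vertex cokernels are in the spirit of Billera [Bi]. Filtering edge data by normal order is used for $s=2$ in [KV2]. In place of syzygies, we analyse the gluing operator locally at each point of the projective line.

## 2. Setting and results

All conditions below are real and linear. We complexify throughout, which affects neither dimensions nor surjectivity.

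### The spline space

Fix integers $1\le s\le r\le k$ and *breakpoints* $0=t_0<\dots<t_{m+1}=1$, symmetric about $1/2$. The points $t_1,\dots,t_m$ are the *knots*, and the intervals $I=[t_j,t_{j+1}]$ are the *spans*. If $m=0$, put $r=s$. The 4-split is the case $m=1$.

Let $P_k$ be the space of polynomials of degree at most $k$, and $U$ the space of $C^r$ splines with pieces in $P_k$. We always assume
$$N:=\dim U=k+1+m(k-r)\ge 2s+2 .$$
Put
$$e_i=\Big\lceil \frac{s-i}2\Big\rceil\quad(0\le i\le s),\qquad \omega=\sum_{i=0}^s e_i=\Big\lfloor\frac{(s+1)^2}4\Big\rfloor .$$
For a space $V$ of functions of $u$, write $V[v]_s=V\oplus Vv\oplus\dots\oplus Vv^s$. We compute modulo $v^{s+1}$.

A *quad mesh* consists of $F$ unit squares, with some disjoint pairs of sides of different squares glued isometrically. The glued pairs are the $E$ *interior edges*. The corners at a vertex form a cycle (an *interior vertex*) or a path (a *boundary vertex*).

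For an interior edge $\tau$, take coordinates $(u,v)$ on both squares so that $\tau=\{v=0\}$ with the same parameter $u$. A *transition map* is a formal series in $v$,
$$\phi(u,v)=\Big(u+\sum_{j\ge1}a_j(u)v^j,\ \sum_{j\ge1}b_j(u)v^j\Big).$$
On each span $I$, the $a_j,b_j$ are rational functions without poles on $I$, and $b_1$ has no zero on $I$. No continuity at the knots is required.

Composition with $\phi$ on $I$ is the operator $T=T_I$ given by
$$T(fv^i)=\sum_{n\ge0}\frac{f^{(n)}}{n!}\Big(\sum_j a_jv^j\Big)^n\Big(\sum_j b_jv^j\Big)^i=b_1^{\,i}f\,v^i+O(v^{i+1}).\tag{2}$$
It is a triangular ring automorphism of $K[v]_s$, where $K$ is $\mathbb C(u)$ or the field of Laurent series at any point of $\mathbb C\cup\{\infty\}$.

The space $S$ of *$G^s$ splines* consists of the families of functions in $U\otimes U$, one for each square, whose expansions $G,\tilde G\in U[v]_s$ on the two sides of each interior edge satisfy $\tilde G=T_IG$ on every span. The *edge space* is
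$$W_\tau=\{G\in U[v]_s:\ TG\in U[v]_s\}.$$

The transition maps have *degree at most $D$* if on each span there is a polynomial $c$ of degree at most $D$, without zeros on the span, such that for $j\le s$ the functions $c^ja_j$ and $c^jb_j$ are polynomials of degrees at most $jD+1$ and $jD$. Such a $D$ always exists.

### Local invariants

Put $O_p=\mathbb C[[u-p]]$ for $p\in\mathbb C$, $O_\infty=u^k\mathbb C[[1/u]]$, and $L_p=O_p[v]_s$.

**Spans.** Let
$$Z_{I,p}=L_p\cap T_I^{-1}L_p,\qquad \pi_I=\sum_{p\in\mathbb C\cup\{\infty\}}\dim L_p/Z_{I,p}.$$
We show in Section 4 that this is finite.

**Knots.** Let $T^\pm$ be the operators on the two sides of a knot $t$. Let $Z_t\subset L_t^2$ consist of the pairs $(G^-,G^+)$ with $G^+\equiv G^-$ and $T^+G^+\equiv T^-G^-$ modulo $(u-t)^{r+1}$. Put
$$\kappa_t=\dim L_t^2/Z_t-(r+1)(s+1).$$

**Ends.** Consider an end $\eta$ of $\tau$, at $t\in\{0,1\}$. Let $H_\eta$ be the space of pairs $(TG,G)$ modulo $(u-t)^{s+1}$, with $G\in L_t$. The edge is *separable* if $W_\tau$ maps onto $H_\eta\oplus H_{\eta'}$, where $\eta,\eta'$ are its two ends. For $s=1$ this is the property used in the proof of (1).

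**Vertices.** Number the corners at an interior vertex $\gamma$ cyclically from $1$ to $n$. Let $R_j$ be the power series ring in the two coordinates at corner $j$. The transition maps give isomorphisms $R_{j+1}\to R_j$. Use the first $n-1$ of them to identify all the $R_j$ with one ring $R$. The last one, $R_1\to R_n$, becomes an automorphism $h$ of $R$, the *holonomy*.

Let $g_j\in R$ be the coordinate of corner $j$ that vanishes on the side shared with corner $j+1$. Put
$$J=(g_1^{s+1},\dots,g_n^{s+1}),\qquad \ell_\gamma=\dim R/\big(J+(h-1)R\big).$$
Since $g_1,g_2$ generate the maximal ideal $\mathfrak m$, we have $\mathfrak m^{2s+1}\subset J$. Call $\gamma$ *compatible* if $(h-1)R\subset J$. This is the order-$s$ version of the vertex conditions of [MVV, BMV].

### Results

Sums over $\tau$ and $\gamma$ run over interior edges and interior vertices. Define
$$\varepsilon_\tau=\sum_{I}\pi_I+\sum_{t}\kappa_t,\qquad
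\boxed{\ \chi=FN^2-(s+1)NE-\sum_\tau\varepsilon_\tau+\sum_\gamma\ell_\gamma\ }$$
where $I$ and $t$ run over the spans and knots of $\tau$. Call $\tau$ *unobstructed* if it is separable and $\dim W_\tau=(s+1)N-\varepsilon_\tau$.

**Theorem 1.** *For any quad mesh and any transition maps, the following hold.*

(a) *We have*
$$\dim S\ge FN^2-2(s+1)NE+\sum_\tau\dim W_\tau+\sum_\gamma\ell_\gamma .$$
*If all interior edges are separable, equality holds. In that case $S$ has a basis whose elements are each supported on one face, on the two faces of an edge, or on the faces around a vertex.*

(b) *We have $\dim S\ge\chi$, with equality if all interior edges are unobstructed.*

(c) *If the transition maps have degree at most $D$ and $k\ge 2sD+2r+s+2$, then all interior edges are unobstructed, so $\dim S=\chi$.*

For the transition maps of [BMV] we obtain a better bound and closed forms.

**Theorem 2.** *Let $\phi=(u+\frac ac v,\frac bc v)$, where $a,b$ are $C^r$ splines and $c$ is a $C^{r+\lfloor s/2\rfloor}$ spline. Assume that $b,c$ have no zeros on $[0,1]$ and are coprime on each span. On a span $I$ put*
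$$n_I=\max(\deg a-1,\deg b,\deg c),\qquad B=n_I-\deg b,\qquad C=n_I-\deg c,$$
$$\delta_{I,i}=\min_{0\le j\le s-i}\max\{\,i\deg c+jB,\ \ i\deg b+(s-i-j)C\,\}.$$
*Let $\delta_i=\max_I\delta_{I,i}$, and let $z\le m+2$ be the number of breakpoints at which $a\neq0$. Suppose that*
$$k\ge\delta_i+r+e_i\quad\text{and}\quad N\ge 2s+2+(m+1)\delta_i+ze_i\qquad(0\le i\le s).\tag{3}$$
*Then the edge is unobstructed, and*
$$\pi_I=\sum_{i=0}^s\delta_{I,i},\qquad \kappa_t=\begin{cases}\omega&\text{if }a(t)\ne0,\\0&\text{if }a(t)=0.\end{cases}$$

**Theorem 3.** *Let $\gamma$ be compatible, and let the curves $g_j=0$ have $\nu$ distinct tangent lines. Suppose that curves with the same tangent coincide, or that $2\nu\ge s+3$. Then*
$$\ell_\gamma=\ell(\nu):=\binom{s+2}2+\sum_{j\ge1}(s+1+j-j\nu)_+ .$$

This colength is due to Schumaker [Sch] for lines, and to DiPasquale, Sottile and Sun [DSS] for algebraic curves with distinct tangents. We include a short proof for our setting.

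For $s=1$, Theorem 3 gives $\ell_\gamma=4$ at crossing vertices and $\ell_\gamma=3$ elsewhere. Also $\dim W_\tau=\tilde d_\tau+1$. Substituting these values and $N=2k+1-r$ in Theorem 1(a) for a closed mesh, where $E=2F$, gives exactly (1).

Next consider symmetric gluing [Ha, BMV] on 4-split faces. Let $\mathfrak d$ be a $C^r$ spline with both pieces of degree exactly $d$, such that $\mathfrak d(u)+\mathfrak d(1-u)=1$ and $\mathfrak d=O(u^{2s})$ at $0$. On an edge whose ends have valences $n_0,n_1$, take
$$\phi=(u+av,-v),\qquad a=2(1-\mathfrak d)\cos\frac{2\pi}{n_0}-2\,\mathfrak d\cos\frac{2\pi}{n_1}.$$

**Corollary 4.** *Take this gluing on a closed mesh with all valences at least 3. Let $E'$ count the edges with $\{n_0,n_1\}\ne\{4,4\},\{3,6\}$, and $E''$ those with $n_0\ne n_1$. Let $\nu_\gamma$ be the valence of $\gamma$ if it is odd, and half the valence otherwise. If $k\ge de_0+\max\{r,\ s+(r+e_0+1)/2\}$, then*
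$$\dim S=FN(N-2s-2)-\omega\big(2(d-1)E'+E''\big)+\sum_\gamma\ell(\nu_\gamma).$$

Finally, take a planar mesh of strictly convex quadrilaterals with bilinear parametrizations. Along an interior edge, in suitable affine coordinates, these are $\psi_\pm=(u+\beta_\pm(u)v,\alpha_\pm(u)v)$ with $\alpha_\pm,\beta_\pm\in P_1$. With $\phi=\psi_-^{-1}\circ\psi_+$, the space $S$ is the full space of $C^s$ isogeometric splines.

**Corollary 5.** *On such a mesh, $\dim S=\chi$ whenever*
$$k\ge r+s\quad\text{and}\quad(m+1)(k-r-s)\ge2s+2-r.$$
*This includes $m=0$, $k\ge3s+2$, and also $r=s$, $k=2s+1$, $m\ge s+1$. The local terms are as follows.*

* *$\ell_\gamma=\ell(\nu)$, where $\nu$ is the number of edge slopes at $\gamma$.*
* *$\kappa_t=0$ if the two knot lines meeting the edge at $t$ are collinear, and $\kappa_t=\omega$ otherwise.*
* *$\pi_I=\binom{s+1}2\max(\deg\alpha_+,\deg\alpha_-)$, provided $\alpha_+$ and $\alpha_-$ are coprime.*

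## 3. The global count

**Lemma A.** *Let $0\le c_j\le M$ for $0\le j\le m+1$, with $\sum c_j\le(m+1)M$. For a piecewise polynomial of degree less than $M$, one can prescribe arbitrarily the jumps of the derivatives of order less than $c_j$ at each knot $t_j$, together with the derivatives of order less than $c_0$ at $0$ and less than $c_{m+1}$ at $1$.*

*Proof.* Truncated powers realize any jumps. The functions for which these jumps vanish form a spline space of dimension $(m+1)M-\sum_{j=1}^mc_j\ge c_0+c_{m+1}$. In its B-spline basis, the end data are invertible triangular functions of the first $c_0$ and the last $c_{m+1}$ coefficients. These two sets of coefficients are disjoint. ∎

At corner $j$ of a vertex $\gamma$, let $J_j\subset R_j$ be generated by the $(s+1)$-st powers of the two coordinates. The space $R_j/J_j$ of *corner jets* has dimension $(s+1)^2$. Let $H_\gamma\subset\bigoplus_jR_j/J_j$ consist of the families whose adjacent pairs lie in the corresponding spaces $H_\eta$. Put $\ell_\gamma=0$ at boundary vertices.

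**Lemma B.** *If $\gamma$ has $n$ corners, then*
$$\dim H_\gamma=n(s+1)^2-\sum_{\eta\text{ at }\gamma}\big(2(s+1)^2-\dim H_\eta\big)+\ell_\gamma .$$

*Proof.* Let $\gamma$ be interior. For $j<n$, a pair of jets $(f_j,f_{j+1})$ lies in $H_\eta$ exactly when the two jets have a common lift to $R$. So $H_\eta$ is the kernel of the surjection
$$(f_j,f_{j+1})\mapsto f_j-f_{j+1}\in Q_j:=R/(J_j+J_{j+1}).$$
For $j=n$, use $f_n-hf_1\in Q_n:=R/(J_n+hJ_1)$ instead. Thus $\dim Q_j=2(s+1)^2-\dim H_\eta$, and $H_\gamma$ is the kernel of the resulting map $\bigoplus R/J_j\to\bigoplus Q_j$.

Adding the components identifies the cokernel of this map with
$$R\Big/\Big(\sum_j J_j+hJ_1+(h-1)R\Big).$$
Here $J_j=(g_{j-1}^{s+1},g_j^{s+1})$, with $g_0=h^{-1}g_n$. Since $h^{\pm1}f\equiv f$ modulo $(h-1)R$, the cokernel is $R/(J+(h-1)R)$, of dimension $\ell_\gamma$.

At a boundary vertex there is no $Q_n$, and the map is onto. ∎

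*Proof of Theorem 1(a).* By Lemma A, $U=U_0\oplus U'\oplus U_1$. Here $U'$ has zero $s$-jets at both ends, and $U_0$ and $U_1$ map isomorphically to the $s$-jets at one end and to zero at the other. Put $N'=\dim U'=N-2s-2$.

Accordingly, $U\otimes U$ splits into four corner blocks, four side blocks of dimension $(s+1)N'$, and a middle block of dimension $N'^2$. The expansion of a face function along a side is equivalent to that side block together with the two adjacent corner jets.

Consider the map
$$\Psi:\bigoplus_\tau W_\tau\oplus\bigoplus_{\text{all }\gamma}H_\gamma\longrightarrow\bigoplus_\eta H_\eta$$
that takes the difference of the two restrictions at each end. By the block decomposition, $S$ maps onto $\ker\Psi$. The kernel of $S\to\ker\Psi$ consists of the middle blocks and the blocks of the $4F-2E$ unglued sides.

There are $4F$ corners and $2E$ ends, so Lemma B gives
$$\sum_{\text{all }\gamma}\dim H_\gamma-\sum_\eta\dim H_\eta=4(F-E)(s+1)^2+\sum_\gamma\ell_\gamma .$$
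Adding $\sum\dim W_\tau+\dim\operatorname{coker}\Psi$ and $FN'^2+(4F-2E)(s+1)N'$, we obtain
$$\dim S=FN^2-2(s+1)NE+\sum_\tau\dim W_\tau+\sum_\gamma\ell_\gamma+\dim\operatorname{coker}\Psi.\tag{4}$$

If all interior edges are separable, then $\Psi$ is onto. Moreover, each element of $H_\gamma$ lifts to $\ker\Psi$ using only edges at $\gamma$. Lifts of bases of the $H_\gamma$, together with bases of the kernels of $W_\tau\to H_\eta\oplus H_{\eta'}$, form a basis of $\ker\Psi$. Realize them by splines whose middle and unglued side blocks vanish, and add bases of those blocks. This gives the required local basis. The construction works equally over $\mathbb R$. ∎

## 4. One edge

### Breakpoints

For $t\in I$ and $\rho\ge s$, put $x=u-t$ and
$$Y_\rho=x^{\rho+1}L_t\cap T_I^{-1}(x^{\rho+1}L_t).$$
At an end, $H_\eta\cong L_t/Y_s$.

For a subspace $Z$ of $L_p$, let $\operatorname{in}_iZ\subset O_p$ be the space of coefficients of $v^i$ of the elements of $Z\cap v^iL_p$. Then $\dim L_p/Z=\sum_i\dim O_p/\operatorname{in}_iZ$. We use the same notation for subspaces of $L_t^2$.

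**Lemma C.** *We have $\operatorname{in}_iY_\rho\supseteq x^{\rho+1+e_i}O_t$, with equality if $a_1(t)\ne0$. If $a_j(t)=0$ for all $j\le s$, then $Y_\rho=x^{\rho+1}L_t$.*

*Proof.* Put $\lambda=\rho+1$. The operator $T$ is a ring automorphism of $L_t$, and $T^{-1}x=x+y$ with $y\in vL_t$. So $Y_\rho=(x^\lambda)\cap((x+y)^\lambda)$.

We use a classical fact from Padé approximation:

$(*)$ If $P,Q\in P_e$ are not both zero and $e<\lambda$, then $P(\zeta)-(1+\zeta)^\lambda Q(\zeta)$ vanishes to order at most $2e+1$ at $\zeta=0$.

Indeed, this expression is a nonzero polynomial in $1+\zeta$ with at most $2e+2$ monomials, so $(*)$ follows from Vandermonde's determinant.

Take $e=e_i$. Counting unknowns gives a nonzero pair $P,Q\in P_e$ with vanishing order at least $2e+1$. Then $P(0)=Q(0)\ne0$, since otherwise division by $\zeta$ would contradict $(*)$. Homogenizing $P$ and $Q$ in degree $e$ gives
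$$x^\lambda P(x,y)\equiv(x+y)^\lambda Q(x,y)\pmod{y^{2e+1}}.$$
Since $2e+1+i\ge s+1$, the element $v^ix^\lambda P(x,y)$ lies in the ideal $Y_\rho$. Its coefficient of $v^i$ is a nonzero multiple of $x^{\lambda+e}$. This proves the inclusion.

Suppose $a_1(t)\ne0$. Then $y$ is $v$ times a unit, so $L_t=\mathbb C[[x,y]]/(y^{s+1})$ and $Y_\rho$ is homogeneous in $x,y$. Assume $\operatorname{in}_iY_\rho$ contains an element of order $\lambda+e$ with $0\le e<e_i$. Taking the homogeneous part of degree $\lambda+e+i$ gives
$$y^ix^\lambda P\equiv y^i(x+y)^\lambda Q\pmod{y^{s+1}}$$
with forms $P\ne0$ and $Q$ of degree $e$. Setting $x=1$ gives vanishing order at least $s+1-i\ge2e_i\ge2e+2$, contrary to $(*)$.

Finally, if all $a_j(t)=0$, then $Tx$ is $x$ times a unit, which gives the last assertion. ∎

### A surjectivity criterion

Consider the natural map
$$\Theta:\bigoplus_IP_k[v]_s\longrightarrow\Big(\bigoplus_{I,p}L_p/Z_{I,p}\Big)\oplus\Big(\bigoplus_{\text{knots }t}L_t^2/Z_t\Big)\oplus\big(H_\eta\oplus H_{\eta'}\big).$$
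We call its three components the pole part, the knot part and the end part.

A rational function lies in every $O_p$, including $O_\infty$, exactly when it lies in $P_k$. Hence $W_\tau$ is the common kernel of the pole and knot parts. Counting dimensions gives
$$\dim W_\tau\ge(s+1)N-\varepsilon_\tau,\tag{5}$$
with equality exactly when these two parts are jointly onto. Therefore **$\tau$ is unobstructed if and only if $\Theta$ is onto.** Theorem 1(b) follows from (5) and Theorem 1(a).

Filter the source and target of $\Theta$ by powers of $v$. The $i$-th graded map $\Theta_i$ has source $\bigoplus_IP_k$, and its target is the sum of the corresponding quotients by the spaces $\operatorname{in}_i$. If all $\Theta_i$ are onto, then $\Theta$ is onto. If $\Theta$ is onto, then so is its quotient $\Theta_0$.

**Lemma D.** *Suppose there are polynomials $q_{I,i}$ without zeros on $I$, and integers $\delta_{I,i}\ge\deg q_{I,i}$, such that*
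$$\operatorname{in}_iZ_{I,p}\supseteq q_{I,i}O_p\quad(p\in\mathbb C),\qquad \operatorname{in}_iZ_{I,\infty}\supseteq u^{-\delta_{I,i}}q_{I,i}O_\infty .\tag{6}$$
*Then $\pi_I\le\sum_i\delta_{I,i}$, with equality if all the inclusions are equalities. Put $\delta_i=\max_I\delta_{I,i}$.*

(i) *If $k+1-\delta_i\ge2(r+1+e_i)$ for all $i$, then the edge is unobstructed.*

(ii) *Suppose that the $a_j,b_j$ are $C^r$, that each piecewise polynomial $q_i=(q_{I,i})_I$ is $C^{r+e_i}$, and that all $a_j$ vanish at every breakpoint where $a_1$ does. Then $\kappa_t=\omega$ if $a_1(t)\ne0$, and $\kappa_t=0$ otherwise. If (3) holds, with $z$ the number of breakpoints where $a_1\ne0$, then the edge is unobstructed.*

*Proof.* The statement about $\pi_I$ follows by adding codimensions.

Fix $i$ with $k\ge\delta_i$, and abbreviate $q=q_{I,i}$ and $\delta=\delta_{I,i}$. The pole part of $\Theta_i$ on $I$ is a quotient of the map
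$$P_k\to\mathbb C[u]/(q)\ \oplus\ O_\infty/u^{-\delta}qO_\infty .$$
This map has kernel $qP_{k-\delta}$ and a target of dimension $\delta$, so it is onto. It therefore suffices to show that the knot and end parts of $\Theta_i$ are jointly onto on $\bigoplus_Iq_{I,i}P_{k-\delta_i}$.

(i) The space $Z_t$ contains the product of the two spaces $Y_r$ at $t$. By Lemma C, it suffices to prescribe the derivatives of order at most $r+e_i$ at both ends of each span. Two-point Hermite interpolation does this, because $q_{I,i}$ is nonzero at those points.

(ii) By (2), $T^+G\equiv T^-G$ modulo $x^{r+1}$ for every $G\in L_t$. Hence
$$Z_t=\{(G^-,G^+):G^+-G^-\in Y_r\},$$
where $Y_r$ is formed with $T^+$. Lemma C now gives $\kappa_t$.

It also shows that the knot and end parts of $\Theta_i$ record $r+1$ jumps at each knot and $s+1$ derivatives at each end, with $e_i$ more at each of the $z$ breakpoints where $a_1\ne0$. Multiplication by $q_i$ acts invertibly on these data, since $q_i$ is $C^{r+e_i}$ and has no zeros. Apply Lemma A with $M=k+1-\delta_i$. Its hypotheses follow from (3). ∎

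*Proof of Theorem 1(c).* In (2), the factor multiplying $f^{(n)}v^l$ vanishes unless $n\le l$. It is a polynomial divided by $c^l$, and as a rational function it has degree at most $n+l(D-\deg c)$.

If $p$ is finite and $f\in c^{2s}O_p$, then $f^{(n)}\in c^sO_p$ for $n\le s$, so $fv^i\in Z_{I,p}$. If $\deg f\le k-s(D-\deg c)$, then $fv^i\in Z_{I,\infty}$. Hence (6) holds for every $k$ with $q_{I,i}=c^{2s}$ and $\delta_{I,i}=2sD$. In particular $\pi_I$ is finite. Since $2e_i\le s+1$, Lemma D(i) applies when $k\ge2sD+2r+s+2$. ∎

## 5. Proof of Theorem 2

We need a binomial determinant of a classical type; compare [Kr].

**Lemma E.** *Let $j$ range over $e\ge1$ consecutive integers in $[0,s]$, starting at $j_0$. Let $l$ range from $l_0=s-e+1$ to $s$. Let $M_j=M+B(j-j_0)$, with integers $M\ge s$ and $B\ge0$. Then the matrix $\big(\binom{M_j}{l-j}\big)$ is invertible.*

*Proof.* Let $\Lambda$ be the increasing affine function with $\Lambda(j)=M_j+j$. Then
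$$\binom{M_j}{l-j}=\frac{M_j!}{(s-j)!\,(\Lambda(j)-l_0)!}\,p_l(j),\qquad p_l(X)=\prod_{n=l+1}^s(n-X)\prod_{n=l_0}^{l-1}(\Lambda(X)-n).$$
Each $p_l$ has degree at most $e-1$ and vanishes at $l+1,\dots,s$. Also $p_l(l)\ne0$, because $l\ge j_0$ gives $\Lambda(l)\ge s$. So the $p_l$ form a basis of $P_{e-1}$, and their values at $e$ distinct points form an invertible matrix. ∎

**Lemma F.** *For the transition maps of Theorem 2, suppose $k\ge\delta_{I,i}+s-1$ for all $i$. Then (6) holds with equality, with $q_{I,i}=c^i$ and the stated $\delta_{I,i}$.*

*Proof.* Factor $T=\Sigma\Gamma$, where
$$\Gamma G=G\big(u+\tfrac ab v,\,v\big),\qquad \Sigma G=G\big(u,\tfrac bc v\big).$$
The operator $\Gamma$ is unitriangular, so $\Gamma L_p\subset L_p$ implies $\Gamma L_p=L_p$. If also $\Sigma^{-1}L_p\subset L_p$, then $Z_{I,p}=T^{-1}L_p$, and so
$$\operatorname{in}_iZ_{I,p}=(c/b)^iO_p.\tag{7}$$

*Finite points.* If $c(p)\ne0$, then $Z_{I,p}=L_p$. If $c(p)=0$, then $b(p)\neq0$ and (7) applies. In both cases $\operatorname{in}_iZ_{I,p}=c^iO_p$.

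*Infinity, with $BC=0$.* If $C=0$, then $TL_\infty\subset L_\infty$ and $\delta_{I,i}=i\deg c$. If $B=0$, then (7) applies and $\delta_{I,i}=i\deg b$. The claim holds in both cases.

*Infinity, with $B,C>0$.* Now $a/b=\theta u^{B+1}+(\text{lower terms})$ with $\theta\ne0$. Give the monomial $\xi_{w,j}=u^{k-w+Bj}v^j$ the *weight* $w$. For $w\ge0$ put
$$j_w=\min(s,\lfloor w/B\rfloor),\qquad l_w=\min(s,\lfloor w/C\rfloor).$$
Then $L_\infty$ consists of the series in the $\xi_{w,j}$ with $w\ge0$ and $j\le j_w$. Since $\deg(b/c)=C-B$, the space $\Sigma^{-1}L_\infty$ consists of the series in the $\xi_{w,l}$ with $w\ge0$ and $l\le l_w$. Moreover
$$\Gamma\xi_{w,j}=\sum_{l=j}^s\binom{k-w+Bj}{l-j}\theta^{l-j}\xi_{w,l}+(\text{terms of higher weight}).$$

For $G\in L_\infty$, the condition $\Gamma G\in\Sigma^{-1}L_\infty$ therefore takes the form
$$A_wG^{[w]}=\text{a linear function of }G^{[0]},\dots,G^{[w-1]}\qquad(w\ge0).\tag{8}$$
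Here $G^{[w]}$ is the part of weight $w$. The matrix $A_w$ has the displayed entries, with columns $0\le j\le j_w$ and rows $l_w<l\le s$.

The number of columns minus the number of rows is $x_w=j_w+l_w+1-s$, which is nondecreasing in $w$. Call $(w,j)$ *free* if $j<x_w$. Equivalently, $w\ge w_j$, where
$$w_i=\min\{w:\ j_w+l_w\ge s+i\}=\min_{0\le n\le s-i}\max\{B(i+n),\,C(s-n)\}.$$
The $w_i$ are nondecreasing, and comparison with the definition of $\delta_{I,i}$ gives
$$w_i-Bi=\delta_{I,i}-i\deg c.\tag{9}$$

The non-free columns of $A_w$ are consecutive. If there are any, the first one, say $j$, satisfies $w<w_j$. By (9),
$$k-w+Bj\ge k+1-\delta_{I,j}\ge s .$$
By Lemma E, the non-free columns and the same number of last rows form an invertible matrix. (The powers of $\theta$ only rescale rows and columns.) So $A_w$ is injective if $x_w\le0$, and its non-free columns form an invertible square matrix if $x_w>0$.

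The weights with $x_w\le0$ form an initial segment, on which (8) forces $G^{[w]}=0$. By induction on $w$, every choice of free coefficients extends to a unique solution of (8).

Suppose the free coefficients with $j<i$ all vanish. The other free coefficients have weight at least $w_i$, so the solution has no terms of weight below $w_i$. Every non-free $(w,j)$ with $j\le i$ has $w<w_j\le w_i$, so its coefficient vanishes. The solution is therefore divisible by $v^i$, and its $v^i$ term is an arbitrary series in the $\xi_{w,i}$ with $w\ge w_i$. Conversely, every solution divisible by $v^i$ is of this kind. Hence
$$\operatorname{in}_iZ_{I,\infty}=u^{-(w_i-Bi)}O_\infty,$$
which by (9) is the claim. ∎

Condition (3) implies the hypothesis of Lemma F. The function $c^i$ is $C^{r+e_i}$, because it is constant for $i=0$ and $e_i\le\lfloor s/2\rfloor$ for $i\ge1$. Theorem 2 now follows from Lemma D(ii). ∎

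## 6. Vertex terms and the corollaries

*Proof of Theorem 3.* By compatibility, $\ell_\gamma=\dim R/J$. This equals the colength of the ideal $J^*$ generated by the lowest-order forms of the elements of $J$. Let $\lambda_1,\dots,\lambda_\nu$ be linear forms defining the tangents. Then $J_0=(\lambda_1^{s+1},\dots,\lambda_\nu^{s+1})$ is contained in $J^*$.

Let $\mu_d$ be the map $(p_j)\mapsto\sum p_j\lambda_j^{s+1}$ from forms of degree $d-s-1$ to forms of degree $d$. By apolarity, the annihilator of its image consists of the binary forms of degree $d$ that vanish to order $(d-s)_+$ at $\nu$ distinct points. Its dimension is $(d+1-\nu(d-s)_+)_+$.

Summing over $d$ shows that $J_0$ has colength $\ell(\nu)$. The same count shows that $\mu_d$ is injective below some degree $d_0$ and surjective from $d_0$ on. It remains to prove $J^*=J_0$.

If curves with the same tangent coincide, keep one generator of $J$ for each tangent. Consider $f=\sum p_jg_j^{s+1}$, and let $d-s-1$ be the least order of the $p_j$. If $d<d_0$, injectivity shows that the lowest-order form of $f$ lies in the image of $\mu_d$. Otherwise that form has degree at least $d_0$. In both cases it lies in $J_0$.

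If $2\nu\ge s+3$, then $\mu_{s+2}$ is onto. Since $J^*$ and $J_0$ agree in degrees at most $s+1$, they are equal. ∎

*Proof of Corollary 4.* The function $a$ is constant exactly when $1/n_0+1/n_1=1/2$, that is, for valences $\{4,4\}$ and $\{3,6\}$. In that case $\delta_{I,i}=0$. Otherwise $B=C=d-1$ and $\delta_{I,i}=(d-1)e_i$, so $\pi_I=(d-1)\omega$. Also $a(1/2)=0$ exactly when $n_0=n_1$. The assumed bound on $k$ implies (3), since $z\le3$.

At a vertex of valence $n$, each transition map agrees modulo $\mathfrak m^{2s+1}$ with the linear map $(u+2\cos(2\pi/n)v,-v)$. Since $\mathfrak m^{2s+1}\subset J$, we may use these linear maps to compute $\ell_\gamma$. They are the coordinate changes of the regular planar fan with $n$ rays. So the holonomy is trivial and $\ell_\gamma=\ell(\nu_\gamma)$. Now apply Theorems 1(b) and 2, with $E=2F$. ∎

*Proof of Corollary 5.* Let $\psi_\pm^*$ denote composition with $\psi_\pm$. It is triangular with diagonal entries $\alpha_\pm^i$. Put $\Lambda_p^\pm=(\psi_\pm^*)^{-1}L_p$. Then
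$$Z_{I,p}=\psi_-^*(\Lambda_p^+\cap\Lambda_p^-).$$
For finite $p$ we have $\Lambda_p^\pm\supseteq L_p$, with equality if $\alpha_\pm(p)\ne0$. At infinity,
$$\Lambda_\infty^\pm=\bigoplus_i\alpha_\pm^{-i}O_\infty v^i .$$
Indeed, $\deg\beta_\pm\le1$, so $\psi_\pm^*$ maps the right side into $L_\infty$, bijectively on each graded piece.

Thus (6) holds with $q_{I,i}=\alpha_-^i$ and $\delta_{I,i}=i\max\deg\alpha_\pm\le i$. It holds with equality if $\alpha_\pm$ are coprime.

The coefficient $a_1=\beta_+-\beta_-\alpha_+/\alpha_-$ vanishes at $t$ exactly when the lines $\psi_\pm(t,\cdot)$ coincide, and then all $a_j(t)=0$. So Lemma D(ii) applies. Condition (3) follows from $i+e_i\le s$ and
$$N-(m+1)i-(m+2)e_i=(m+1)\Big(k-r-s+\Big\lfloor\frac{s-i}2\Big\rfloor\Big)+r+1-e_i\ge(m+1)(k-r-s)+r.$$

At an interior vertex, the coordinates of the plane show that $h$ is the identity and that the curves $g_j=0$ are lines. So Theorem 3 applies. ∎

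For $s=r=2$ and coprime $\alpha_\pm$ of maximal degree 1, this gives $\dim W_\tau=3k(m+1)-9\mu-11(m-\mu)$, where $\mu$ counts the knots with collinear knot lines. This agrees with the count in [KV1].

## 7. Sharpness

**Proposition 6.** *Let $\phi=(u+av,-v)$, where $a$ is a $C^r$ spline that has degree exactly $d\ge1$ on every span and is nonzero at every breakpoint. Let $k_0$ be the least $k$ satisfying (3).*

(a) *For every $s$, the edge is obstructed in degree $k_0-1$.*

(b) *Let $s=1$, $a(0)=1$ and $a(1)=-\sqrt2$. There is a closed mesh with this transition map on every edge, and with all vertices compatible, such that $\dim S>\chi$ in degree $k_0-1$.*

*Proof.* (a) Here $\delta_i=(d-1)e_i$, so (3) is equivalent to its case $i=0$. For $k=k_0-1$ we still have $k\ge\delta_0+r$ and $N\ge2s+2$, so Lemmas C and F apply.

The pole part of $\Theta_0$ has kernel $\bigoplus_IP_{k-\delta_0}$. The other parts record $r+1+e_0$ jumps at each knot and $s+1+e_0$ derivatives at each end. If the first inequality of (3) fails, this kernel cannot realize all the data at a single knot (or at a single end, if $m=0$). If the second fails, its dimension is less than the total number of data. So $\Theta_0$ is not onto, and neither is $\Theta$.

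(b) Take squares $\sigma_g$ indexed by the permutations $g$ of $\{1,\dots,5\}$, with sides numbered cyclically from 1 to 4. Glue side $i$ of $\sigma_g$ to side $i$ of $\sigma_{g\rho_i}$ by the identity, where
$$\rho_1=(13),\quad\rho_2=(23),\quad\rho_3=(12)(34),\quad\rho_4=(15)(34).$$
The cyclically consecutive products have orders $3,4,3,4$. So each edge joins a vertex of valence 6 to one of valence 8. Put $u=0$ at the former. The linear parts of the transition maps are those of regular fans, and $J=\mathfrak m^2$, so all vertices are compatible.

If (5) is strict, then (4) gives the result. Otherwise the pole and knot parts of $\Theta$, and hence those of $\Theta_0$, are jointly onto. Since $\Theta_0$ is not onto, there is a nonzero linear relation $\lambda$, valid on $W_\tau$, among the derivatives of orders $0,1,2$ of the trace $G|_{v=0}$ at the two ends. By Lemma C, $\lambda$ is a nonzero functional on $H_\eta\oplus H_{\eta'}$.

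Sum $(-1)^i\lambda$ over all edges, where $i$ is the side number. We claim that this functional also vanishes on every $H_\gamma$.

The signs alternate around $\gamma$. Let $p_j,p_j',p_j''$ be the derivatives of the trace on the $j$-th edge leaving $\gamma$, and let $\mu_j$ be the mixed derivative at corner $j$. All $p_j$ are equal, and the gluing conditions give
$$p'_{j-1}+p'_{j+1}=\alpha p'_j,\qquad \mu_j+\mu_{j+1}=\alpha p''_j+\alpha'p'_j,$$
where $\alpha\in\{1,\sqrt2\}$ and $\alpha'$ do not depend on $j$. Taking alternating sums shows that
$$\sum_j(-1)^jp_j=\sum_j(-1)^jp'_j=\sum_j(-1)^jp''_j=0 .$$
This proves the claim. So $\operatorname{coker}\Psi\ne0$, and (4) gives $\dim S>\chi$. ∎

The piecewise quadratic $C^1$ symmetric gluing data of [BMV], with valences 6 and 8, fall under (b), with $r=m=1$, $d=2$ and $k_0=5$. The separability bound stated in [BMV, §4.3] gives 4 for these data, which is too small. Indeed, in degree 4 the traces are $C^2$ cubic splines with one knot, and this five-dimensional space cannot interpolate six end data.

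For $s\ge2$, part (a) shows that the conclusion of Theorem 2 can fail one degree below (3). We do not claim that $\dim S=\chi$ must then fail on some mesh. Nor do our bounds cover every known low-degree planar case, such as the biquartic $C^1$ case of [BM].

Finally, the term $\pi_I$ in Theorem 1 can depend on $k$ in arbitrarily high degree. Glue two squares along one edge, with $m=0$, $s=2$ and
$$\phi=\big(u+u^2v+(1-K/2)u^3v^2,\ -v+Kuv^2\big),$$
where $K\ge12$ is an integer. This map has degree at most 1. By (2), an element $G=G_0+G_1v+G_2v^2$ of $P_k[v]_2$ lies in $W_\tau$ exactly when
$$[u^k]G_0=0\quad\text{and}\quad(k-K)\Big(\tfrac{k-1}2\,[u^{k-1}]G_0-[u^k]G_1\Big)=0,$$
where $[u^j]$ denotes the coefficient of $u^j$. So for $k\ge12$ we have $\dim S=2(k+1)^2-3(k+1)-2$, except at $k=K$, where the dimension is larger by one. Thus no bound depending only on the mesh, $s$, $r$ and $D$ makes $\dim S$ a polynomial in $k$, although the formula $\dim S=\chi$ does hold above such a bound.
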